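\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem,array}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Minimal field topologies that do not come from valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of a nontrivial absolute value or valuation on a field
admits no strictly coarser Hausdorff ring topology. We show that the
converse fails over every infinite field. Each such field carries
$2^{\aleph_0}$ metrizable field topologies that are strictly minimal
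in the sense of Nachbin, hence minimal, but are not of type~V.
In particular, $\mathbb Q$ has minimal topologies other than the real
and $p$-adic ones, and the algebraic closure of a finite field has
minimal topologies although it has no nontrivial valuation.
The construction exhausts the field by bounded stages and replaces
places by truncations defined on finite sets. A bounded-output lemma,
proved by backward induction through the stages, shows that the
resulting topology is Hausdorff.
\end{abstract}

\begin{keyword}
Topological field \sep Minimal ring topology \sep Strictly minimal field
\sep Straight field \sep Topology of type V \sep Valuation
\MSC[2020] 12J99 \sep 12J20 \sep 54H13 \sep 12L12
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A Hausdorff ring topology on a field is \emph{minimal} if no strictly
coarser ring topology is Hausdorff. The basic examples are the real
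and $p$-adic topologies on $\mathbb Q$. They are of \emph{type V} in
the sense of Kaplansky \cite{Kaplansky}: for every zero-neighbourhood
$U$ there is a zero-neighbourhood $V$ such that
\begin{equation}\label{eq-V}
 xy\in V\implies x\in U\ \text{ or }\ y\in U.
\end{equation}
By the theorem of Kowalsky--D\"urbaum and Fleischer
\cite{KD,Fleischer}, the nondiscrete Hausdorff ring topologies with
this property are exactly those defined by a nontrivial absolute value
or Krull valuation. We refer to \cite{Shell,Warner,Wieslaw} for the
general theory.

A stronger form of minimality arises in linear algebra. Nachbin
\cite{Nachbin} calls a topological field $K$ \emph{strictly minimal}
if every one-dimensional Hausdorff topological vector space over $K$
is isomorphic to $K$. We use the shorter term \emph{straight}, as in
\cite{Warner}. Nachbin proved that Hausdorff vector topologies are
unique in every finite dimension precisely when $K$ is straight and
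complete. The three notions are related by
\[
 \text{type V}\implies\text{straight}\implies\text{minimal}.
\]

It is an old problem whether every minimal topology, or at least every
straight one, is of type V. A positive answer would characterize
absolute values and valuations by minimality alone. The problem belongs
to the classical theory presented in \cite{Shell,Warner,Wieslaw}, and
its straight version is recorded as unsolved by Megrelishvili and
Shlossberg \cite{MS}. We know of no later solution.

Earlier work settles the locally bounded case, where minimal topologies
are indeed of type V (see \cite{Warner,Wieslaw}). Locally unbounded
topologies exist in abundance. Mutylin constructed one on $\mathbb Q$
\cite{Mutylin}, Kiltinen topologized every infinite field
\cite{Kiltinen}, and Podewski obtained $2^{2^{\aleph_0}}$ field
topologies on every countably infinite field \cite{Podewski}; see also
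\cite{Marcos}. These constructions make selected elements small.
For minimality one must also ensure that no further net can be made
to converge to zero.

We show that the problem has a negative answer over every infinite
field.
\begin{itemize}
\item Every infinite field carries $2^{\aleph_0}$ metrizable straight
field topologies that are not of type V (Theorem~\ref{thm-main}).
\item Every countably infinite field, in particular $\mathbb Q$ and
$\overline{\mathbb F}_p$, has exactly $2^{\aleph_0}$ minimal topologies
(Corollary~\ref{cor-count}).
\item Every infinite field is dense in a complete metrizable field that
is not of type V, but over which Hausdorff vector topologies are unique
in every finite dimension (Corollary~\ref{cor-complete}).
\end{itemize}

Our method is modelled on the bounded-output lemma of Meng, Shen, and
Zhang \cite[Lemma~4.6]{MSZ}. To topologize the Mundici group of a
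topological MV-algebra, they exhaust it by bounded stages and choose
one control for each stage in advance. Expressions of arbitrary length
are then handled by backward induction: a truncation identity
\cite[Lemma~3.5]{MSZ} allows the higher terms to be replaced by their
truncation. We transfer this scheme from lattice-ordered groups to
fields, where the truncations themselves have to be constructed.

Section~\ref{sec-example} fixes the terminology and gives an explicit
counterexample on a rational function field in infinitely many
variables. Its truncations are randomly chosen places, and straightness
comes from the independence of disjoint sets of variables. Fields such
as $\mathbb Q$ and $\overline{\mathbb F}_p$ have no such places.

Section~\ref{sec-stages} supplies a substitute. We exhaust an arbitrary
infinite field $K$ by stages $I_1\subseteq I_2\subseteq\cdots$ and embed
it in an auxiliary valued field $L$. A truncation at level $l$ is a
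partial homomorphism from a finite subset of $L$ to $L$ that fixes the
elements of $I_l$. Truncations compose (Lemma~\ref{lem-compose}), and on
sets of at most $2^l$ elements they descend from level $l+1$ to level
$l$ (Proposition~\ref{prop-descent}).

Section~\ref{sec-tests} defines the topology through \emph{tests},
which are finite systems of requirements on truncations. Each test has
a cost, and an element is close to zero when a cheap test forces its
truncation to have absolute value less than $1$. The central result is
our bounded-output lemma (Lemma~\ref{lem-output}):
\begin{itemize}
\item Every test of cost less than $1/10$ can be satisfied, however
many elements and levels it involves. Hence the only element of $I_l$
that such a test can force at level $l$ is $0$.
\end{itemize}
Section~\ref{sec-main} proves straightness by a second backward
induction and derives the corollaries. Section~\ref{sec-summary}
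compares the two constructions.

Several other ideas are borrowed. Choosing elements successively
outside finite exceptional sets goes back to the constructions in
\cite{Kiltinen,Podewski}. Saturated extensions were brought into the
subject by Prestel and Ziegler \cite{PZ}. The use of a Gauss-generic
coefficient to prevent cancellation is the device behind Kronecker
function rings. Finally, the recursive costs and the selection of
disjoint intervals in Section~\ref{sec-tests} are adapted from the work
of Roberts, Farah, and Talagrand on Maharam's problem
\cite{Roberts,Farah,Talagrand}.

\section{Straight topologies and an explicit example}
\label{sec-example}

All fields are commutative. A \emph{field topology} is a ring topology
with continuous inversion. A ring topology on a field is Hausdorff as
soon as some zero-neighbourhood omits $1$, because the closure of
$\{0\}$ is an ideal.

\begin{defn}
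Let $\tau$ be a Hausdorff ring topology on a field $K$. A \emph{vector
topology over $\tau$} is a group topology $\sigma$ on $(K,+)$ for which
multiplication
\[
 (K,\tau)\times(K,\sigma)\longrightarrow(K,\sigma)
\]
is continuous. The topology $\tau$ is \emph{straight} if it is the only
Hausdorff vector topology over $\tau$.
\end{defn}

\begin{lem}\label{lem-basic}
Let $\tau$ be a Hausdorff ring topology on a field $K$.
\begin{enumerate}[label=(\alph*)]
\item Every vector topology $\sigma$ over $\tau$ is contained in
$\tau$. If $\sigma\ne\tau$, there is a $\tau$-zero-neighbourhood $U$
such that every $\sigma$-zero-neighbourhood meets $K\setminus U$.
\item If $\tau$ is straight, then it is minimal and is a field topology.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $x\mapsto x\cdot1$ is continuous from $\tau$ to $\sigma$.
The second assertion holds because a group topology is determined by
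its zero-neighbourhoods.

(b) Every coarser ring topology is a vector topology over $\tau$, so
$\tau$ is minimal. Every Hausdorff ring topology on a field contains a
Hausdorff field topology \cite{GKO,Warner}. By minimality, that topology
is $\tau$.
\end{proof}

The following example already answers the general question. It is not
needed later, but it explains the definitions that follow.

\begin{exmp}[Random places]\label{exmp-random}
Let $F$ be a field, and put $K=F(t_1,t_2,\ldots)$ and
$K_l=F(t_1,\ldots,t_l)$. Give $\Omega=\{0,1\}^{\mathbb N_{\geq1}}$ the
fair-coin measure $\mu$. For $\omega\in\Omega$, let
\[
 \pi_l^\omega\colon K\longrightarrow K_l\cup\{\infty\}
\]
be the place that substitutes $\omega_j$ for $t_j$ for all $j>l$,
larger indices first. Put
\[
 A_l(x)=\{\omega:\pi_l^\omega(x)\ne0\},\qquad
 U_l=\{x\in K:\mu(A_l(x))<1/l\}.
\]
The sets $A_l(x)$ increase with $l$. Both $A_l(x+y)$ and $A_l(xy)$ lie
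in $A_l(x)\cup A_l(y)$, we have $A_l(cx)=A_l(x)$ for
$c\in K_l^\times$, and $A_l(1)=\Omega$. Hence the $U_l$ form a
decreasing zero-neighbourhood base for a Hausdorff ring topology $\tau$.
It is not of type V, since $t_l(t_l-1)\to0$ while neither $t_l$ nor
$t_l-1$ belongs to $U_2$.

We need one approximation property. If $h>l$ and $0\ne x\in K_h$, there
is $b\in K_h$ such that
\begin{equation}\label{eq-approx}
 \pi_l^\omega(b)\ne\infty,\qquad
 \pi_l^\omega(bx)=\mathbf1_{A_l(x)}(\omega)\qquad(\omega\in\Omega).
\end{equation}
Indeed, these places define finitely many valuation rings $O_i$ of
$K_h$, and the elements $(t_j-\omega_j)^{-1}$ show that they are pairwise
incomparable. By weak approximation \cite[Section~3.2]{EP}, the ring
$R=\bigcap_iO_i$ maps onto the product of the residue fields, and each
$O_i$ is the localization of $R$ at the kernel of the $i$th residue map.
For every $i$ with $x^{-1}\in O_i$, write $x^{-1}=b_i/d_i$, where
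$b_i,d_i\in R$ and $d_i$ is a unit of $O_i$. Choose $c_i\in R$ such that
$c_id_i$ has residue $1$ at $i$ and $0$ at all other indices. Then
$b=\sum_ic_ib_i$ satisfies \eqref{eq-approx}.

Suppose that $\sigma\ne\tau$ is a Hausdorff vector topology over $\tau$.
Choose $k$ such that every $\sigma$-zero-neighbourhood meets
$K\setminus U_k$. Choose $\sigma$-zero-neighbourhoods $W_0,W_1,\ldots$
with $1\notin W_0+\cdots+W_n$ for all $n$, and $m\geq k$ with
$U_m\subseteq W_0$. Put $y_0=1$ and $h_0=m$.

Given $y_{i-1}$ and $h_{i-1}$, take $l_i\geq h_{i-1}$ and a
$\sigma$-zero-neighbourhood $W$ with $U_{l_i}W\subseteq W_i$. Put
$v=t_{l_i+1}(t_{l_i+1}-1)$. Choose $x_i\notin U_k$ with
$y_{i-1}x_i/v\in W$, then $h_i>l_i$ with $x_i\in K_{h_i}$, and $b$ as in
\eqref{eq-approx}. Set $y_i=y_{i-1}(1-bx_i)$. Since $bv\in U_{l_i}$,
\[
 y_{i-1}-y_i=(bv)(y_{i-1}x_i/v)\in W_i.
\]
The events $A_{l_i}(x_i)$ have measure at least $1/k$ and depend on
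disjoint sets of coordinates. Moreover, $\pi_m^\omega(y_n)=0$ as soon
as one of the first $n$ of them occurs. Thus
$\mu(A_m(y_n))\leq(1-1/k)^n$, and $y_n\in W_0$ for large $n$. Now
\[
 1=y_n+\sum_{i=1}^n(y_{i-1}-y_i)\in W_0+\cdots+W_n,
\]
a contradiction. Therefore $\tau$ is straight.
\end{exmp}

\section{Bounded stages and truncations}
\label{sec-stages}

From now on, $K$ is an arbitrary infinite field. We construct finite
substitutes for the places of Example~\ref{exmp-random}.

\subsection{The auxiliary valued field \texorpdfstring{$L$}{L}}

Valuations are Krull valuations, written multiplicatively, and may be
trivial. An element $x$ of a valued field is \emph{small} if $|x|<1$.
An element $t$ is \emph{generic} over a subfield $E$ if
\[
 \Bigl|\sum_ic_it^i\Bigr|=\max_i|c_i|
\]
for every polynomial with coefficients $c_i\in E$. Generic over a subset
means generic over the subfield it generates. We use four standard
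facts; see \cite{EP} for the first three and \cite{vdD} for the last.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} A valuation extends to every field extension.
\item\label{V2} A valuation on $E$ has exactly one extension to the
rational function field $E(t)$ for which $t$ is generic, the Gauss
extension. A generic element has absolute value $1$, and its residue is
transcendental over the residue field of $E$.
\item\label{V3} Let $F$ be a valued field and $O'$ a valuation ring of
its residue field. The inverse image of $O'$ under the residue map is a
valuation ring of $F$. Its maximal ideal is the inverse image of the
maximal ideal of $O'$.
\item\label{V4} Every valued field has a valued extension $F^*$ such
that, for countable valued fields $E\subseteq E'$, each valued-field
embedding $E\to F^*$ extends to $E'$.
\end{enumerate}
For \ref{V4}, take an $\aleph_1$-saturated algebraically closed
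extension with nontrivial valuation and apply Robinson's quantifier
elimination.

Let $L_0=K$ with the trivial valuation. Given $L_n$, let $L_n(s_n)$ be
its Gauss extension, and let $L_{n+1}$ be an extension of $L_n(s_n)$ as
in \ref{V4}. Put
\[
 L=\bigcup_{n\geq0}L_n.
\]

\subsection{The truncation identity}

A \emph{staging} of $K$ consists of subsets $I_l$, the \emph{bounded
stages}, and elements $a_l$, indexed by the \emph{levels} $l\geq1$,
such that
\[
 \{0,1\}\subseteq I_1\subseteq I_2\subseteq\cdots,\qquad
 K=\bigcup_{l\geq1}I_l,\qquad a_l\in I_{l+1}\setminus I_l.
\]
The elements \emph{marked at level $l$} form the set
\[
 M_l=\{a_j:j\geq l,\ j\text{ odd}\}\cup\{s_n:n\geq0\}.
\]
Their \emph{predecessor sets} are $P(a_j)=I_j$ and $P(s_n)=L_n$.
We order the marked elements as $a_1,a_3,\ldots,s_0,s_1,\ldots$.
If $t$ precedes $t'$, then $P(t)\cup\{t\}\subseteq P(t')$. Also,
$I_l\subseteq P(t)$ for every $t\in M_l$.

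\begin{defn}
Let $Y\subseteq L$ be finite. An \emph{$l$-truncation} of $Y$ is a map
$r\colon Y\to L$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} It preserves all relations $x+y=z$ and $xy=z$ with
$x,y,z\in Y$, and it fixes each element of $Y\cap I_l$.
\item\label{T2} For every $t\in Y\cap M_l$ there is $n$ such that
$r(t)=s_n$ and $r(Y\cap P(t))\subseteq L_n$.
\end{enumerate}
For maps $r,r'$ into valued fields, we say that $r'$ \emph{refines} $r$
if $r'(y)$ is small whenever both maps are defined at $y$ and $r(y)$ is
small.
\end{defn}

A restriction of an $l$-truncation is an $l$-truncation. By \ref{T2},
the element $r(t)$ is generic over $r(Y\cap P(t))$. If
$Y\cap K\subseteq I_l$, the inclusion $Y\to L$ is an $l$-truncation.

\begin{lem}[Truncation identity]\label{lem-compose}
Let $l\leq h$. If $r$ is an $(h+1)$-truncation of $Y$ and $r'$ is an
$l$-truncation of $r(Y)$, then $r'r$ is an $l$-truncation of $Y$, and
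\[
 r'r(x)=r'(x)\qquad(x\in Y\cap I_{h+1}).
\]
\end{lem}

\begin{proof}
The identity and \ref{T1} follow from \ref{T1} for $r$ and $r'$.
Let $t\in Y\cap M_l$. If $t\in M_{h+1}$, then $r(t)=s_n\in M_l$ and
$r(Y\cap P(t))\subseteq r(Y)\cap P(s_n)$ for some $n$. Otherwise
$t=a_j$ with $l\leq j\leq h$, so $r$ fixes $t$ and every element of
$Y\cap P(t)$. In both cases, \ref{T2} for $r'$ gives \ref{T2} for $r'r$.
\end{proof}

\subsection{Descent through the stages}

We now choose the staging once and for all. The element $a_l$ is fixed
at level $l+1$, but will behave like a variable at level $l$.

\begin{prop}[Descent]\label{prop-descent}
The field $K$ has a staging with the following property. Let $l\geq1$,
let $Y\subseteq L$ have at most $2^l$ elements, let $r$ be an
$(l+1)$-truncation of $Y$, and let $c\in\{0,1\}$. Then some
$l$-truncation $r'$ of $Y$ refines $r$ and, if $l$ is even and
$a_l\in Y$, makes $r'(a_l)-c$ small.
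\end{prop}

\begin{proof}
\textbf{Step 1.} We define the staging.

If $K$ is uncountable, take a transcendence basis $B$ over the prime
field and distinct elements $a_1,a_2,\ldots\in B$. Let $I_l$ be the
relative algebraic closure in $K$ of the subfield generated by
$B\setminus\{a_l,a_{l+1},\ldots\}$. This is a staging, and $a_l$ is
transcendental over $I_l$.

If $K$ is countable, enumerate it and put $I_1=\{0,1\}$. Suppose that a
finite set $I_l$ has been defined. Consider conditions on variables
$X_1,\ldots,X_{2^l}$ of the forms
\begin{gather*}
 X_i+X_j=X_k,\qquad X_iX_j=X_k,\qquad X_i=b\quad(b\in I_l),\\
 X_i\text{ is small},\qquad
 X_i\text{ is generic over }\{X_j:j\in Z\}
 \quad(Z\subseteq\{1,\ldots,2^l\}).
\end{gather*}
There are finitely many systems $S$ of such conditions. Let $T(S)$ be
the set of elements of $K$ that occur as the first coordinate of a tuple
in $L$ satisfying $S$. Choose $a_l\in K\setminus I_l$ outside all those
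sets $T(S)$ that are finite. Let $I_{l+1}$ consist of $I_l$, $a_l$, and
the $l$th element of $K$.

\textbf{Step 2.} We make $a_l$ generic.

Let $Y$, $r$, and $c$ be given. If $a_l\notin Y$, then $r'=r$ works.
Assume that $a_l\in Y$, and let $E_0\subseteq K$ be the trivially valued
subfield generated by $Y\cap I_l$. We claim that there are a valued
extension $F$ of $E_0$ and a map $q\colon Y\to F$ that satisfies
\ref{T1} at level $l$, refines $r$, and has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $q(t)$ is generic over $q(Y\cap P(t))$ for all $t\in Y\cap M_{l+1}$;
\item $q(a_l)$ is generic over $E_0$.
\end{enumerate}

If $K$ is uncountable, take $F=L$ and $q=r$. Property (ii) holds because
$r(a_l)=a_l$ is transcendental over $E_0$ and $K$ is trivially valued.

If $K$ is countable, assign distinct variables to the elements of $Y$,
with $X_1$ assigned to $a_l$. The requirements \ref{T1}, refinement of
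$r$, and (i) form one of the systems $S$ of Step~1. The map $r$ satisfies
$S$ and fixes $a_l$, so $a_l\in T(S)$. By the choice of $a_l$, the set
$T(S)$ is infinite. Take maps $q_n\colon Y\to L$ satisfying $S$ whose
values $q_n(a_l)$ are distinct elements of $K$. They induce a map $q$
into a nonprincipal ultrapower $F$ of $L$ over $\mathbb N$.

After clearing denominators, genericity over a finite set is a
conjunction of first-order conditions in the language of valued fields.
Thus $q$ satisfies $S$ by \L o\'s's theorem. A nonzero polynomial over
$K$ vanishes at only finitely many of the $q_n(a_l)$ and has absolute
value $1$ at the others. This gives (ii) and proves the claim.

List $Y\cap M_l$ in increasing order as $t_1,\ldots,t_p$. Let $E_i$ be
the subfield of $F$ generated by $q(Y\cap P(t_i))$, and let $E_{p+1}$ be
generated by $q(Y)$. These fields are countable, $E_0\subseteq E_1$, and
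\begin{equation}\label{eq-tower}
 E_i(q(t_i))\subseteq E_{i+1},\qquad
 q(t_i)\text{ is generic over }E_i\qquad(1\leq i\leq p).
\end{equation}
When $l$ is odd, we have $t_1=a_l$ and use (ii) for $i=1$.

\textbf{Step 3.} For even $l$, we make $q(a_l)-c$ small.

Here $M_l=M_{l+1}$, so $q(a_l)\in E_1$. Denote residue fields and residues
by bars. By \ref{V2}, the element $\alpha=\overline{q(a_l)}$ is
transcendental over $\overline E_0$, and $\beta_i=\overline{q(t_i)}$ is
transcendental over $\overline E_i$. Give $\overline E_0(\alpha)$ the
$(\alpha-c)$-adic valuation and extend it to $\overline E_1$ by
\ref{V1}. For $i=1,\ldots,p$, take the Gauss extension to
$\overline E_i(\beta_i)$ and extend it to $\overline E_{i+1}$.

Use \ref{V3} to replace the valuation of $E_{p+1}$ by its composite with
this valuation. The new valuation is trivial on $E_0$, all small
elements remain small, and $q(a_l)-c$ becomes small. To verify
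\eqref{eq-tower}, normalize a nonzero polynomial over $E_i$ so that the
maximum of the new absolute values of its coefficients is $1$.
Its reduction, evaluated at $\beta_i$, has absolute value $1$ by the
choice of the Gauss extension. Hence its value at $q(t_i)$ has new
absolute value $1$, as required.

\textbf{Step 4.} We return to $L$, for either parity of $l$.

By \ref{V4}, the inclusion $E_0\subseteq L_1$ extends to an embedding
$\iota\colon E_1\to L_1$. Given $\iota\colon E_i\to L_i$, set
$\iota(q(t_i))=s_i$. By \eqref{eq-tower} and \ref{V2}, this defines a
valued-field embedding of $E_i(q(t_i))$ into $L_{i+1}$. Extend it to
$E_{i+1}$ by \ref{V4}. At the end, $r'=\iota q$ satisfies \ref{T1} and
\ref{T2}, refines $r$, and has the required value at $a_l$.
\end{proof}

\section{From truncations to the topology
\texorpdfstring{$\tau_D$}{tau\_D}}
\label{sec-tests}

Fix a staging as in Proposition~\ref{prop-descent} and a set $D$ of
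positive multiples of $4$. For even $l$, put
\[
 C_l=\begin{cases}\{0\},&l\in D,\\ \{0,1\},&l\notin D,\end{cases}
 \qquad d_l=a_l(a_l-1).
\]
We have $d_l\ne0$ because $a_l\notin I_l$. The parameter $D$ serves only
to produce many topologies; for a single one, take $D=\varnothing$.

\subsection{Tests and their cost}

A \emph{block} is a triple $B=(x,l,h)$ with $1\leq l\leq h$ and
$x\in I_h$. Its \emph{interval} is the set of levels $J(B)=[l,h]$.
A \emph{row} is a nonempty finite set of blocks with pairwise disjoint
intervals.

\begin{defn}
A \emph{test} $\Sigma$ consists of an eventually constant sequence
$Y_1\subseteq Y_2\subseteq\cdots$ of finite subsets of $L$ and a finite
set of rows, such that $x\in Y_l$ for each block $(x,l,h)$ in these rows.
A \emph{solution} of $\Sigma$ is a sequence $(r_j)_{j\geq1}$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $r_j$ is a $j$-truncation of $Y_j$ that refines both
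$r_{j+1}$ and the inclusion $Y_j\to L$;
\item\label{S2} if $j$ is even and $a_j\in Y_j$, then $r_j(a_j)-c$ is
small for some $c\in C_j$;
\item\label{S3} every row of $\Sigma$ contains a block $(x,l,h)$ with
$|r_l(x)|\geq1$.
\end{enumerate}
The test \emph{forces $x$ at level $l$} if $x\in Y_l$ and $r_l(x)$ is
small in every solution.
\end{defn}

Each block $B$ will have a \emph{weight} $w(B)\in(0,1]$. In terms of these
weights, the weight of a row and the \emph{cost} of a test are
\begin{equation}\label{eq-cost}
 w(R)=\sum_{B\in R}w(B),\qquad
 \|\Sigma\|=\sum_{j\geq1}2^{-j}\,\#Y_j
 +\sum_{R\text{ a row of }\Sigma}w(R)^{-1/4}.
\end{equation}
We define the weight of $B=(x,l,h)$ by recursion on $h-l$. Call a test
\emph{subordinate} to $B$ if the intervals of all its blocks are proper
subsets of $[l,h]$. The costs of such tests are already defined, and we
put
\begin{equation}\label{eq-weight}
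 w(B)=\min\bigl\{1,\ \inf\{\|\Sigma\|:
 \Sigma\text{ is subordinate to $B$ and forces $x$ at level $l$}\}\bigr\},
\end{equation}
with $\inf\varnothing=\infty$. This number is positive, since a test with
$x\in Y_l$ costs at least $2^{1-l}$.

For $x\in K$ and $l\geq1$, define
\[
 \nu_l(x)=\inf\{\|\Sigma\|:\Sigma\text{ forces $x$ at level $l$}\}.
\]
Since this infimum ranges over all tests,
\begin{equation}\label{eq-weight-lower}
 w(x,l,h)\geq\min\{1,\nu_l(x)\}.
\end{equation}

The \emph{union} of two tests is formed by uniting their sets $Y_j$ and
their sets of rows. Its cost is at most the sum of the two costs, and
each of its solutions restricts to a solution of either test.
To \emph{request $y$ at level $l$} is to add $y$ to every $Y_j$ with
$j\geq l$. A request raises the cost by at most $2^{1-l}$.

\subsection{The bounded-output lemma}

Without rows, a cheap test is solved by repeated descent. To satisfy a
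row, we reserve the interval of one of its blocks and treat that
interval by \eqref{eq-weight}. The first task is to keep the reserved
intervals disjoint.

\begin{lem}[Bounded-output lemma]\label{lem-output}
Let $\Sigma$ be a test with $\|\Sigma\|<1/10$, let $m$ be an even level,
and let $c\in C_m$. Then $\Sigma$ has a solution such that $r_m(a_m)-c$
is small if $a_m\in Y_m$. In particular,
\[
 \nu_l(x)\geq1/10\qquad(0\ne x\in I_l).
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} We select blocks with pairwise disjoint intervals.

List the rows of $\Sigma$ as $R_1,\ldots,R_p$, with weights
$w_1\leq\cdots\leq w_p$. Since $iw_i^{-1/4}\leq\|\Sigma\|<1/10$,
\begin{equation}\label{eq-large}
 w_i>10^4i^4.
\end{equation}
Put $\theta_i=1/(10i^2)$, so that $\sum_i\theta_i<1/5$. For an interval
$J$, let $R_k[J]$ be the set of blocks of $R_k$ whose intervals are
proper subsets of $J$; the empty set has weight $0$. At most two other
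blocks of $R_k$ have intervals meeting $J$, because each such interval
contains an endpoint of $J$.

We proceed through rounds $i=1,\ldots,p$, starting with no row
\emph{settled}. If $R_i$ is already settled in round $i$, we do nothing.
Otherwise we select a block $B\in R_i$ as described below. Say that $B$
\emph{captures} the row $R_k$ in this round if
\[
 k>i\quad\text{and}\quad w(R_k[J(B)])\geq\theta_iw_k.
\]
After the selection, $R_i$ and all rows captured by $B$ are declared
settled.

Suppose that $R_i$ is unsettled at the start of round $i$. Let $R_i'$
consist of its blocks whose intervals avoid $m$ and all previously
selected intervals. No earlier selected block captured $R_i$, and each
block has weight at most $1$. Hence
\begin{equation}\label{eq-remaining}
 w(R_i')\geq w_i-1-\sum_{k<i}(\theta_kw_i+2)
 \geq\tfrac45w_i-2i\geq\tfrac12w_i.
\end{equation}
For $B\in R_i'$, put
\begin{equation}\label{eq-gamma}
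 \gamma(B)=2\sum_{j\in J(B)}2^{-j}\,\#Y_j
 +\sum_{R_k\text{ captured by }B}w(R_k[J(B)])^{-1/4}.
\end{equation}
The intervals $J(B)$ are pairwise disjoint. Therefore each $R_k$ is
captured by at most $\theta_i^{-1}$ blocks of $R_i'$, and each capture
contributes at most
$(\theta_iw_k)^{-1/4}\leq\theta_i^{-1}w_k^{-1/4}$. With
\eqref{eq-large} and \eqref{eq-remaining}, this gives
\[
 \sum_{B\in R_i'}\gamma(B)\leq\theta_i^{-2}\|\Sigma\|
 <10i^4<\sum_{B\in R_i'}w(B).
\]
We can thus select $B\in R_i'$ with
\begin{equation}\label{eq-selected}
 \gamma(B)<w(B).
\end{equation}
After the last round, the selected intervals are pairwise disjoint and
avoid $m$. Every row contains a selected block or is captured by one.

\textbf{Step 2.} We construct the truncations by backward induction.

Choose a level $N$ above $m$ and all selected intervals such that
$Y_j\cap K\subseteq I_N$ for every $j$. For $j\geq N$, let $r_j$ be the
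inclusion. Conditions \ref{S1} and \ref{S2} hold at these levels, the
latter because $a_j\notin Y_j$.

Suppose that $r_{j+1}$ is defined and $j$ lies in no selected interval.
By \eqref{eq-cost}, we have $\#Y_j\leq2^j$. Apply
Proposition~\ref{prop-descent} to $r_{j+1}|_{Y_j}$ to obtain $r_j$, using
the prescribed $c$ if $j=m$ and the value $0$ otherwise. Then \ref{S2}
holds at level $j$. So does \ref{S1}, since $r_j$ refines $r_{j+1}$,
which refines the inclusion.

Now suppose that $B=(x,l,h)$ is selected and $r=r_{h+1}$ is defined.
We treat all levels in $[l,h]$ at once. Let $\Sigma'$ have the sets
\[
 Y_j'=\begin{cases}
 \varnothing,&j<l,\\
 r(Y_{\min\{j,h\}}),&j\geq l,
 \end{cases}
\]
and the rows $R_k[J(B)]$ for the rows $R_k$ captured by $B$. If
$(x',l',h')$ is $B$ or a block in one of these rows, then
$x'\in Y_{l'}\cap I_{h+1}$, so $x'=r(x')\in Y_{l'}'$. Thus $\Sigma'$ is a
test subordinate to $B$, and $x\in Y_l'$.

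The levels above $h$ contribute at most $2^{-h}\,\#Y_h$ to the cost of
$\Sigma'$. Hence \eqref{eq-gamma} and \eqref{eq-selected} give
$\|\Sigma'\|\leq\gamma(B)<w(B)$. By \eqref{eq-weight}, the test
$\Sigma'$ does not force $x$ at level $l$. It therefore has a solution
$(r_j')$ with $|r_l'(x)|\geq1$. Define
\[
 r_j=r_j'\circ r|_{Y_j}\qquad(l\leq j\leq h).
\]

By Lemma~\ref{lem-compose}, each $r_j$ is a $j$-truncation. For $j<h$, it
refines $r_{j+1}$ because $r_j'$ refines $r_{j+1}'$. The map $r_h$
refines $r$ because $r_h'$ refines the inclusion. As $r$ refines the
inclusion, \ref{S1} holds throughout $[l,h]$.

Moreover, $r_j$ and $r_j'$ agree on $Y_j\cap I_{h+1}$. Since
$a_j\in I_{h+1}$ for $j\leq h$, condition \ref{S2} passes from $r_j'$ to
$r_j$. For the same reason, \ref{S3} holds for every row that contains
$B$ or is captured by $B$.

On reaching level $1$, we have a solution of $\Sigma$, by the conclusion
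of Step~1. The last assertion follows because $|r_l(x)|=|x|=1$ for every
nonzero $x\in Y_l\cap I_l$.
\end{proof}

\subsection{A zero-neighbourhood base}

For $k\geq3$, put
\[
 U_k=\{x\in K:\nu_k(x)<1/k\},\qquad
 \varepsilon_k=1/k-2^{1-k}>0.
\]

\begin{prop}\label{prop-topology}
The sets $U_k$ form a zero-neighbourhood base for a metrizable ring
topology $\tau_D$ on $K$. Moreover,
\begin{equation}\label{eq-enter}
 l\geq k\ \text{ and }\ \nu_l(x)<\varepsilon_k\implies x\in U_k.
\end{equation}
\end{prop}

\begin{proof}
If a test forces $x$ at level $l\geq k$, request $x$ at level $k$.
By \ref{S1}, the new test forces $x$ at level $k$. Thus
$\nu_k(x)\leq\nu_l(x)+2^{1-k}$, which proves \eqref{eq-enter}.
A single request shows that $0\in U_k$.

Take the union of tests forcing $x$ and $y$ at level $l$, and request
$x+y$ or $xy$ at that level. Sums and products of small elements are
small, so
\[
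 \nu_l(x+y),\ \nu_l(xy)\leq\nu_l(x)+\nu_l(y)+2^{1-l}.
\]
Similarly, requesting $b$ and $bx$ gives
\[
 \nu_l(bx)\leq\nu_l(x)+2^{2-l}\qquad(b\in I_l).
\]
Fix $k$ and $b\in K$. By \eqref{eq-enter}, the sets $U_l$, $U_l+U_l$,
$U_lU_l$, and $bU_l$ lie in $U_k$ for all sufficiently large $l$.
These are the axioms for a zero-neighbourhood base of a ring topology.

By Lemma~\ref{lem-output}, we have $1\notin U_{10}$. The topology is
therefore Hausdorff and, being a first countable group topology,
metrizable.
\end{proof}

\begin{prop}\label{prop-not-V}
The topology $\tau_D$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every zero-neighbourhood $V$ and all sufficiently large even
$l$, we have $d_l\in V$ and $a_jd_l\in V$ for every odd $j>l$.
If also $l\in D$, then $a_l\in V$.
\item If $m\geq20$ is even and $m\notin D$, then neither $a_m$ nor
$a_m-1$ lies in $U_{20}$.
\end{enumerate}
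Consequently, $\tau_D$ is nondiscrete and is not of type V.
\end{prop}

\begin{proof}
(a) Consider the test without rows obtained by requesting
\[
 1,\quad a_l,\quad a_l-1,\quad d_l,\quad a_j,\quad a_jd_l
\]
at level $l$. In every solution, $r_l(d_l)=r_l(a_l)(r_l(a_l)-1)$ is
small by \ref{S2}, and $|r_l(a_j)|=1$ by \ref{T2}. The test thus forces
$d_l$ and $a_jd_l$ at level $l$, and also $a_l$ if $l\in D$. Its cost is
at most $6\cdot2^{1-l}$, independently of $j$. Now apply
\eqref{eq-enter}.

(b) Suppose that $a_m-e\in U_{20}$, where $e\in\{0,1\}$. Take a test of
cost less than $1/20$ forcing $a_m-e$ at level $20$, and request $1$,
$a_m$, and $a_m-1$ at that level. The cost remains below $1/10$.
Since $c=1-e$ belongs to $C_m$, Lemma~\ref{lem-output} gives a solution
in which $r_m(a_m-c)$ is small. By \ref{S1}, so is $r_{20}(a_m-c)$.
Then both $r_{20}(a_m)$ and $r_{20}(a_m)-1$ are small, which is
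impossible.

Along the levels $m\equiv2\pmod4$, the nonzero products $a_m(a_m-1)$
converge to zero while both factors stay outside $U_{20}$. Hence
\eqref{eq-V} fails.
\end{proof}

\section{The minimal topologization theorem}
\label{sec-main}

\subsection{Straightness of \texorpdfstring{$\tau_D$}{tau\_D}}

A strictly coarser vector topology would have elements outside a fixed
$U_k$ in each of its zero-neighbourhoods. Sufficiently many such
elements form a cheap row. We combine them, with generic coefficients,
into an element that is close to zero in the coarser topology and whose
inverse is close to zero in $\tau_D$.

\begin{thm}\label{thm-straight}
The topology $\tau_D$ is straight.
\end{thm}

\begin{proof}
Suppose that $\sigma\ne\tau_D$ is a Hausdorff vector topology over
$\tau_D$. By Lemma~\ref{lem-basic}, there is $k\geq3$ such that every
$\sigma$-zero-neighbourhood meets $K\setminus U_k$. By
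\eqref{eq-weight-lower} and \eqref{eq-enter}, every block satisfies
\begin{equation}\label{eq-heavy}
 w(x,l,h)\geq\varepsilon_k\qquad\text{if }x\notin U_k\text{ and }l\geq k.
\end{equation}
Since $\sigma$ is Hausdorff and scalar multiplication is continuous,
there are $m\geq3$ and a $\sigma$-zero-neighbourhood $W_0$ with
\begin{equation}\label{eq-avoid}
 1\notin U_mW_0.
\end{equation}
Choose $n$ and an even level $l_1\geq\max\{k,m\}$ such that
\begin{equation}\label{eq-budget}
 (n\varepsilon_k)^{-1/4}+44\cdot2^{-l_1}<\varepsilon_m.
\end{equation}

\textbf{Step 1.} We choose a row.

We shall define even levels $l_i$ and write $v_i=d_{l_i}$. Multiplication
by a nonzero scalar is a $\sigma$-homeomorphism, so $W_1=v_1W_0$ is a
$\sigma$-zero-neighbourhood. Given $l_i$ and $W_i$, choose a
$\sigma$-zero-neighbourhood $W_i'$ and a $\tau_D$-zero-neighbourhood
$V_i$ with
\[
 W_i'+V_iW_i'\subseteq W_i.
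\]
Take $x_i\in W_i'\setminus U_k$ and $h_i\geq l_i$ with $x_i\in I_{h_i}$.
By Proposition~\ref{prop-not-V}(a), there is an even $l_{i+1}>h_i$ such
that $a_jv_{i+1}\in V_i$ for every odd $j>l_{i+1}$. Put
$W_{i+1}=v_{i+1}^2W_i'$. By \eqref{eq-heavy}, the row
\[
 R=\{(x_i,l_i,h_i):1\leq i\leq n\}
\]
has weight at least $n\varepsilon_k$.

\textbf{Step 2.} We define nonzero elements $u_i\in W_i$, backwards from
$i=n$.

Put $u_n=x_n$. Given $u_{i+1}$, let $z_i=u_{i+1}/v_{i+1}$. Choose an odd
$j>l_{i+1}$ such that $x_i$, $z_i$, and $-x_i/z_i$ lie in $I_j$, and set
\[
 t_i=a_j,\qquad u_i=x_i+t_iz_i.
\]
Then $u_i\ne0$ because $a_j\notin I_j$, and
\[
 u_i=x_i+(t_iv_{i+1})\frac{u_{i+1}}{v_{i+1}^2}
 \in W_i'+V_iW_i'\subseteq W_i.
\]
Put $y_i=v_i/u_i$. Then $y_1^{-1}\in W_0$, and $y_{i+1}z_i=1$ for $i<n$.

\textbf{Step 3.} We show that $y_1\in U_m$.

Let $\Sigma$ have the single row $R$ and, at each level $l_i$ with
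$i\leq n$, the requests
\[
 1,\ a_{l_i},\ a_{l_i}-1,\ v_i,\ x_i,\ u_i,\ y_i,
 \qquad\text{and, if }i<n,\qquad
 y_{i+1},\ z_i,\ t_i,\ t_iz_i.
\]
These requests cost at most $11\sum_i2^{1-l_i}\leq44\cdot2^{-l_1}$.
Hence $\|\Sigma\|<\varepsilon_m$ by \eqref{eq-budget}.

Let $(r_j)$ be any solution, and write $|x|_i=|r_{l_i}(x)|$. By \ref{S2},
we have $|v_i|_i<1$. The relation $y_iu_i=v_i$ therefore gives
\begin{equation}\label{eq-invert}
 |u_i|_i\geq1\implies|y_i|_i<1.
\end{equation}
For $i<n$, the element $t_i$ is marked at level $l_i$, and
$x_i,z_i\in P(t_i)$. Thus \ref{T1} and \ref{T2} yield
\begin{equation}\label{eq-gauss}
 |u_i|_i=\max\{|x_i|_i,|z_i|_i\}.
\end{equation}

By \ref{S3}, some $i$ satisfies $|x_i|_i\geq1$. Then $|u_i|_i\geq1$, by
\eqref{eq-gauss} or because $u_n=x_n$. Hence $|y_i|_i<1$ by
\eqref{eq-invert}. If $i>1$, the element $y_i$ was also requested at level
$l_{i-1}$, so \ref{S1} gives $|y_i|_{i-1}<1$. Since $y_iz_{i-1}=1$, we
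obtain $|z_{i-1}|_{i-1}>1$, and \eqref{eq-gauss} gives
$|u_{i-1}|_{i-1}\geq1$. Descending in this way, we reach $|y_1|_1<1$.

Thus $\Sigma$ forces $y_1$ at level $l_1$, and $y_1\in U_m$ by
\eqref{eq-enter}. It follows that $1=y_1y_1^{-1}\in U_mW_0$,
contradicting \eqref{eq-avoid}.
\end{proof}

\begin{thm}[Minimal topologization theorem]\label{thm-main}
Every infinite field carries a family of $2^{\aleph_0}$ distinct
metrizable field topologies that are straight, hence minimal, and are
not of type V. In particular, none of them is defined by an absolute
value or a valuation.
\end{thm}

\begin{proof}
Each $\tau_D$ has these properties by Propositions~\ref{prop-topology}
and~\ref{prop-not-V}, Theorem~\ref{thm-straight}, and
Lemma~\ref{lem-basic}(b). The staging does not depend on $D$. If
$D\setminus D'$ is infinite, Proposition~\ref{prop-not-V} shows that
$(a_l)_{l\in D\setminus D'}$ converges to zero in $\tau_D$ but not in
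$\tau_{D'}$. There are $2^{\aleph_0}$ sets of multiples of $4$ with
pairwise infinite symmetric differences, and they give distinct
topologies.
\end{proof}

\subsection{Countable fields and completions}

For countable fields, the number in Theorem~\ref{thm-main} is optimal.

\begin{cor}\label{cor-count}
A countably infinite field has exactly $2^{\aleph_0}$ minimal topologies.
In particular, $\mathbb Q$ has minimal topologies other than the real and
$p$-adic ones, and every infinite algebraic extension of a finite field
has a minimal topology.
\end{cor}

\begin{proof}
Only the upper bound remains. Let $\tau$ be a minimal topology on
$K=\{b_1,b_2,\ldots\}$. Choose symmetric zero-neighbourhoods $V_n$ such
that $1\notin V_1$ and $V_n$ contains $V_{n+1}+V_{n+1}$,
$V_{n+1}V_{n+1}$, and $b_iV_{n+1}$ for all $i\leq n$. They define a
Hausdorff ring topology contained in $\tau$, hence equal to it.
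Thus $\tau$ is determined by a sequence of subsets of $K$.
\end{proof}

Straightness passes to completions. This is part of Nachbin's theory
\cite{Nachbin}, and we include the short argument.

\begin{cor}\label{cor-complete}
The completion $\widehat K$ of $(K,\tau_D)$ is a complete metrizable
straight field that is not of type V. Every $n$-dimensional Hausdorff
topological vector space over $\widehat K$ is isomorphic to
$\widehat K^n$ with the product topology.
\end{cor}

\begin{proof}
By straightness, if $\xi$ is a nonzero vector in a Hausdorff topological
$K$-vector space, then $b\mapsto b\xi$ is a topological embedding of $K$.
We also use that a continuous homomorphism between Hausdorff abelian
groups is an embedding if it restricts to an embedding on a dense
subgroup.

Let $0\ne f\in\widehat K$. These two facts show that multiplication by
$f$ embeds $\widehat K$ in itself. The ideal $\widehat Kf$ is therefore
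complete, hence closed. If it were proper, the map
$K\to\widehat K/\widehat Kf$ would be an embedding. A sequence in $K$
converging to $f$ would then converge to zero, a contradiction. Thus
$\widehat K$ is a field.

The same two facts show that the identity from $\widehat K$ to any
Hausdorff vector topology on $\widehat K$ is an embedding. Hence
$\widehat K$ is straight, and its inversion is continuous by
Lemma~\ref{lem-basic}(b). It violates \eqref{eq-V} because $K$ does.

For the last assertion, use induction on $n$. Every hyperplane is
isomorphic to $\widehat K^{n-1}$, so it is complete and closed. The
quotient by it is a Hausdorff line, hence isomorphic to $\widehat K$.
All coordinate functionals are therefore continuous.
\end{proof}

\section{Summary}
\label{sec-summary}

On every infinite field, the topologies $\tau_D$ are straight and minimal
without being of type V (Theorem~\ref{thm-main}). The same holds for their
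completions (Corollary~\ref{cor-complete}). Thus neither minimality nor
uniqueness of finite-dimensional vector topologies characterizes the
topologies of absolute values and valuations.
Table~\ref{tab-comparison} shows how the general construction replaces
each ingredient of the explicit example.

\begin{table}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.31\textwidth}
>{\raggedright\arraybackslash}p{0.36\textwidth}
>{\raggedright\arraybackslash}p{0.22\textwidth}@{}}
\hline
Example~\ref{exmp-random} & Arbitrary infinite field & Reference\\
\hline
Subfields and variables & Stages $I_l$ and elements $a_l$ &
Proposition~\ref{prop-descent}\\
Composition of places & Composition of finite truncations &
Lemma~\ref{lem-compose}\\
Probability of not vanishing & The cost $\nu_l$ of forcing &
Proposition~\ref{prop-topology}\\
Total mass one & Solvability of cheap tests & Lemma~\ref{lem-output}\\
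Independent events & Rows of blocks & Theorem~\ref{thm-straight}\\
Weak approximation & Generic coefficients & Equation~\eqref{eq-gauss}\\
\hline
\end{tabular}
\caption{The two constructions of straight topologies.}
\label{tab-comparison}
\end{table}

All the topologies constructed here are straight. They do not decide
the separate question whether every minimal field topology is straight.

\end{document}
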